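\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\Vert #1\Vert_\rho}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Optimal Gaussian approximation of quantum fluctuations\\ in interacting many particle systems\\[1ex]
\large Sharp Berry--Esseen theorems for mixing quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles on a $D$-dimensional lattice with bounded interactions of finite range. In every state with exponentially decaying correlations and extensive energy variance, the energy distribution is within $C(\log n)^{D^2/(2D+2)}/\sqrt n$ of a Gaussian. We show that this rate is attained in every dimension, so the logarithm cannot be removed and its exponent cannot be lowered. For product states we prove the bound $C/\sigma$, where $\sigma^2$ is the energy variance, with no assumption on $\sigma$.
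\end{abstract}

The energy of a large system with short range interactions is a sum of many local terms. If distant parts of the system are weakly correlated, its measured value should be nearly Gaussian, although the terms do not commute. We determine the worst possible deviation from the Gaussian, up to a constant factor.

Hartmann, Mahler and Hess \cite{HMH} proved convergence to the Gaussian for product states of a chain, assuming that the variance grows in proportion to the number $n$ of particles. Their theorem gives no rate. Translation invariant mixing states had been treated before by Goderis and Vets \cite{GV}.

The result closest to ours is due to Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra and Scandi \cite{CBGAS}; an earlier version appears in \cite{BC}. For states with exponentially decaying correlations and extensive variance, they bound the distance of the distribution functions by $C(\log n)^{2D}/\sqrt n$. For product states with extensive variance they obtain $C/\sqrt n$ from the cluster expansion of Wild and Alhambra \cite{WA}, see also \cite{RCA}. This leaves open whether correlated states need a logarithm. A similar gap exists in classical probability. Tikhomirov's bound for exponentially strongly mixing sequences contains a logarithm \cite{Tik}, Rio obtained the rate $n^{-1/2}$ under uniform mixing \cite{Rio}, and the strongly mixing case is recorded as unsolved in \cite{LS}.

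We show that a logarithm is needed and that its exact exponent is $D^2/(2D+2)$. In one, two and three dimensions this replaces the exponents $2$, $4$, $6$ by $1/4$, $2/3$, $9/8$. In the original setting of product states we remove the assumption on the variance.

From \cite{Tik,CBGAS} we take the idea of deriving a differential equation for the characteristic function by deleting the Hamiltonian near a site. We also use a standard locality estimate of Lieb--Robinson type \cite{LR} and Dobrushin's inductive treatment of polymer expansions \cite{Dob}. The new point is that the rate is governed by the first zero of the characteristic function of a region of diameter $\log n$. We locate this zero from both sides.

\head{Notation:}
Let $\Lambda\subset\mathbb Z^D$ consist of $n\ge2$ sites, each carrying a separable Hilbert space. We write $d$ for the distance in the maximum norm and $B(x,r)=\{y\in\Lambda: d(x,y)\le r\}$. The Hamiltonian is
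\begin{equation}
H=\sum_{x\in\Lambda}h_x,\qquad h_x=h_x^*,\qquad \Vert h_x\Vert\le1,
\end{equation}
where $h_x$ is supported in $B(x,R)$ and $R\ge1$. For $A\subset\Lambda$ let $H_A=\sum_{x\in A}h_x$.

For a density operator $\rho$ put $\av A=\mathrm{Tr}\,\rho A$, $\overline E=\av H$ and $\sigma^2=\av{H^2}-\overline E^2$. Let $\mathbb P$ be the distribution of $H$ in the state $\rho$ and $\Phi$ the standard normal distribution function. For $\sigma>0$ we measure the deviation from the Gaussian by
\begin{equation}
\Delta=\sup_{z\in\mathbb R}\big|\mathbb P(H\le\overline E+z\sigma)-\Phi(z)\big| .
\end{equation}
The state has exponentially decaying correlations, with constants $K,\xi>0$ and $p\ge0$, if
\begin{equation}\label{mix}
|\av{AB}-\av A\av B|\le K\,(|X|+|Y|)^p\,\Vert A\Vert\,\Vert B\Vert\,e^{-d(X,Y)/\xi}
\end{equation}
for all bounded $A$, $B$ supported in disjoint sets $X$, $Y$. The condition of \cite{CBGAS} has the prefactor $\min\{|X|,|Y|\}$ and implies (\ref{mix}) with $p=1$. Finally, let
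\[
\kappa=\frac{D^2}{2D+2}.
\]

\head{Theorem 1:}
\emph{If $\rho$ satisfies (\ref{mix}) and $\sigma^2\ge c_0n$ with $c_0>0$, then
\begin{equation}
\Delta\le C\,\frac{(\log n)^{\kappa}}{\sqrt n},
\end{equation}
where $C$ depends only on $D,R,K,p,\xi$ and $c_0$.}

\head{Theorem 2:}
\emph{For all $D\ge1$ and $\xi>0$ there is a $c>0$ with the following property. On every sufficiently large cube $\Lambda$ there is a state of $n$ spins $1/2$, satisfying (\ref{mix}) with $K=1$ and $p=0$, in which the sum of Pauli matrices $H=\sum_x s^z_x$ has $\sigma^2=n+o(1)$ and}
\begin{equation}
\Delta\ge c\,\frac{(\log n)^{\kappa}}{\sqrt n}.
\end{equation}

\head{Theorem 3:}
\emph{If $\rho$ is a product state, pure or mixed, and $\sigma>0$, then
\begin{equation}
\Delta\le C/\sigma,
\end{equation}
where $C$ depends only on $D$ and $R$.}

\head{Proof of Theorem 1:}
The proof has four steps. First, we collect three estimates. Second, we compare the characteristic function with a Gaussian at short times. Third, we show that the characteristic functions of regions of diameter $\log n$ do not vanish up to times of order $(\log n)^{-\kappa}$. Last, we deduce that the characteristic function of the whole system stays small up to these times.

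We subtract constants so that $\av{h_x}=0$ and $\Vert h_x\Vert\le2$. Since $\Delta\le1$, we may take $n$ large. The letters $C,c$ denote positive constants that may change from line to line. Put $\varphi(t)=\av{e^{itH}}$. Esseen's inequality \cite[Ch.~XVI.3]{Fel} states that for every $T>0$
\begin{equation}\label{ess}
\Delta\le\frac2\pi\int_0^T\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|\,\frac{dt}t+\frac4{\sigma T}.
\end{equation}
We use the seminorm $\nr A=\av{AA^*}^{1/2}$, which obeys $|\av{AB}|\le\nr A\nr{B^*}$ and $\nr{AB}\le\nr A\Vert B\Vert$.

\step{Step 1a: Moments.}
Let $k\in\{2,3,4\}$, $r\ge1$ and $A\subset\Lambda$. Let $F^1_x,\dots,F^k_x$ have mean zero, norm at most one and support in $B(x,r)$. Then
\begin{equation}\label{mom}
\sum_{x_1,\dots,x_k\in A}|\av{F^1_{x_1}\cdots F^k_{x_k}}|\le Cr^C|A|^{\lfloor k/2\rfloor}.
\end{equation}
Indeed, let $u=\max_i\min_{j\ne i}d(x_i,x_j)$. Joining points at distance at most $u$ leaves at most $\lfloor k/2\rfloor$ components, so at most $C|A|^{\lfloor k/2\rfloor}(u+1)^{3D}$ tuples have a given $u$. If $u>2r$, one factor commutes with the others, and (\ref{mix}) bounds the term by $Cr^Ce^{-(u-2r)/\xi}$. Summing over $u$ proves (\ref{mom}). In particular,
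\begin{equation}\label{mom2}
\nr{H_A}\le C|A|^{1/2},\qquad\nr{H_A^2}\le C|A|,\qquad\sum_{x,y,z}|\av{h_xh_yh_z}|\le Cn .
\end{equation}

\step{Step 1b: Locality.}
A \emph{schedule} is a family of piecewise constant functions $\epsilon_x(s)\in[-1,1]$. Put $H_A(s)=\sum_{x\in A}\epsilon_x(s)h_x$, and let $U_A(s)$ solve $\dot U_A=iU_AH_A(s)$ with $U_A(0)=1$. For disjoint sets $Q$, $A$ put $V_{Q|A}=U_{A\cup Q}U_A^*$. There is an $s_0>0$ such that, for all schedules and $0\le s\le s_0$,
\begin{align}
\Vert V_{Q|A}-V_{Q|A'}\Vert&\le C|Q|e^{-r}\quad\text{if $A$ and $A'$ agree within distance $r$ of $Q$},\label{lr1}\\
\nr{V_{Q|A}-1}&\le C\big(s|Q|^{1/2}+s^2|Q|\big).\label{lr2}
\end{align}

To see this, expand $\tau^A_s(h_{x_0})=U_Ah_{x_0}U_A^*$ in its Dyson series. The commutator $[h_{x_k},\dots[h_{x_1},h_{x_0}]]$ vanishes unless each $x_i$ is within $2R$ of an earlier point. This leaves at most $k!\,(4R+1)^{Dk}$ commutators, so the term of order $k$ has norm at most $2(4(4R+1)^Ds)^k$. It involves only terms $h_y$ with $d(y,x_0)\le2Rk$. Choose $s_0$ with $4(4R+1)^Ds_0=e^{-2R}$. Then, for $x\in Q$,
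\[
\Vert\tau_s^A(h_x)-h_x\Vert\le Cs,\qquad\Vert\tau^A_s(h_x)-\tau^{A'}_s(h_x)\Vert\le Ce^{-r}.
\]
The operator $V=V_{Q|A}$ satisfies $\dot V=iV\tau^A_s(H_Q(s))=i\tau_s^{A\cup Q}(H_Q(s))V$. The first form gives (\ref{lr1}), on integrating the derivative of $V_{Q|A}V_{Q|A'}^*$. The second form and (\ref{mom}) give $\nr{\dot V}\le C|Q|^{1/2}+Cs|Q|$, and hence (\ref{lr2}).

\step{Step 1c: Deleting a ball.}
Let $L=\lceil C_1\log n\rceil$ with a large constant $C_1$. For $r\ge L$ and $0\le t\le s_0$ define the unitary
\[
V_{x,r}=e^{itH_{B(x,3r)\setminus B(x,2r)}}\,e^{-itH_{B(x,3r)}},
\]
which is supported in $B(x,4r)$. If $O$ has mean zero and support in $B(x,r)$, and $O'$ is supported outside $B(x,2r)$, then
\begin{equation}\label{del}
|\av{O\,O'\,V_{x,r}\,e^{itH}}|\le n^{-10}\Vert O\Vert\,\Vert O'\Vert .
\end{equation}
Indeed, (\ref{lr1}) with $\epsilon\equiv1$ and $Q=B(x,2r)$ shows that $V_{x,r}e^{itH}$ is within $Cne^{-r}$ of $e^{itH_{\Lambda\setminus Q}}$. The operator $O'e^{itH_{\Lambda\setminus Q}}$ is supported at distance at least $r-R$ from $B(x,r)$, so (\ref{mix}) gives (\ref{del}) for large $C_1$. We also take $C_1$ so large that $|\av{h_xH_{\Lambda\setminus B(x,2L)}}|\le n^{-10}$.

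\step{Step 2: Short times.}
Write $V_x=V_{x,L}$ and $V'_x=V_{x,4L}$, and define numbers $a_x,a_x'$ and operators $F_x,F'_x$ of mean zero by
\[
h_x(V_x-1)=a_x+F_x,\qquad F_x(V'_x-1)=a'_x+F'_x .
\]
Applying (\ref{del}) to $O=h_x$, $r=L$ and then to $O=F_x$, $r=4L$ gives
\begin{equation}\label{stein}
\av{He^{itH}}=\sum_x(a'_x-a_x)\,\varphi(t)+\sum_x\av{F'_xe^{itH}}+O(n^{-9}).
\end{equation}
The operator $F'_x$ is supported in $B(x,16L)$ and has norm at most $Ct^2L^{2D}$. By (\ref{mom}), the second sum is at most $\nr{\sum_xF_x'}\le Ct^2L^b\sqrt n$ in modulus, for a constant $b\ge3D$.

Taylor expansion in norm gives
\[
V_x=1-itH_{B(x,2L)}+t^2\sum_{y,z}c_{xyz}h_yh_z+O(t^3L^{3D}),\qquad|c_{xyz}|\le2,
\]
and likewise for $V_x'$. Let $t_1=L^{-b}$. For $0\le t\le t_1$, the last bound in (\ref{mom2}) now yields
\begin{align*}
\sum_xa_x&=-it\sigma^2+O(nt^2+n^{-9}),\\
\sum_xa_x'&=-t^2\sum_x\av{h_xH_{B(x,2L)}H_{B(x,8L)}}+O(nt^3L^{3D})=O(nt^2).
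\end{align*}
Since $\varphi'=i\av{He^{itH}}$, equation (\ref{stein}) becomes
\[
\varphi'=(-\sigma^2t+\beta)\varphi+\nu,\qquad|\beta(t)|\le Cnt^2\le\sigma^2t/2,\qquad|\nu(t)|\le Ct^2L^b\sqrt n+Cn^{-9}.
\]
Solving this equation with $\varphi(0)=1$, we find
\begin{align*}
\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|&\le Cnt^3e^{-\sigma^2t^2/4}+\int_0^t|\nu(s)|\,e^{-\sigma^2(t^2-s^2)/4}\,ds\\
&\le Cnt^3e^{-\sigma^2t^2/4}+CtL^b/\sqrt n .
\end{align*}
Thus $[0,t_1]$ contributes at most $C/\sqrt n$ to the integral in (\ref{ess}).

\step{Step 3: Expansion in a ball.}
We use three parameters: a small $\theta$, then a small $\eta\le\theta$ depending on $\theta$, then a large $C_2$ depending on both. In this step the constants $C,c$ do not depend on them, and $n$ is large depending on all three. Set
\begin{equation}\label{par}
\ell=\lceil C_2L^{D/(D+1)}\rceil,\qquad T=\eta\,\ell^{-D/2},\qquad m=\lfloor(8L/\ell)^D\rfloor\le8^DC_2^{-D-1}\ell,
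\end{equation}
and let $t_1\le t\le T$. We call an error of size $C^mL^Ce^{-c\ell}$ \emph{negligible}. By the last inequality in (\ref{par}), we can choose $C_2$ so that all negligible errors below are at most $\theta^{m+1}t$.

Tile $\mathbb Z^D$ by cubes of side $\ell$, and call their nonempty intersections with $\Lambda$ \emph{blocks}. Two blocks are adjacent if the indices of their cubes differ by at most one in every coordinate. Otherwise their distance exceeds $\ell$. At most $9^{Dk}$ connected sets of $k$ blocks contain a given block. For a set $\gamma$ of blocks, $\overline\gamma$ denotes $\gamma$ together with all adjacent blocks.

In each block $Q$ choose a site $x_Q$ and put $V_Q=V_{x_Q,L}$. The aim of this step is to prove
\begin{equation}\label{key}
|\av{V_Q}|\ge2^{-m},\qquad\sum_Q\frac{\av{H_QV_Q}}{\av{V_Q}}=-it\sigma^2+O(\theta tn).
\end{equation}

Fix $Q$, and let $\cA$ be the set of blocks meeting $B(x_Q,3L)$, so that $|\cA|\le m$. Take the schedule which is $1$ on $B(x_Q,3L)\setminus B(x_Q,2L)$ for $s<t$, is $-1$ on $B(x_Q,3L)$ for $s\ge t$, and is $0$ otherwise. For $J\subset\cA$, let $U_J$ be the unitary of Step 1b at time $2t$ for the union of the blocks in $J$. Then $U_\cA=V_Q$. Define
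\begin{equation}\label{w}
w(J)=\sum_{I\subset J}(-1)^{|J\setminus I|}U_I,\qquad\text{so that}\qquad U_J=\sum_{I\subset J}w(I).
\end{equation}
Both $U_J$ and $w(J)$ are products of commuting factors, one for each connected component of $J$.

We first show that
\begin{equation}\label{wt}
\nr{w(J)}\le\theta^{|J|},\qquad\nr{w(J)^*}\le\theta^{|J|}\qquad(\emptyset\ne J\subset\cA).
\end{equation}
Sorting the cubes by the parities of their indices, we find $J_1\subset J$ with $|J_1|\ge2^{-D}|J|$ whose blocks are pairwise nonadjacent. Fix $I_0\subset J\setminus J_1$. For $j\in J_1$ let $A_j$ consist of the sites in blocks of $I_0$ within distance $\ell/4$ of $j$, and put $v_j=V_{j|A_j}$. The supports of the $v_j$ have mutual distances at least $\ell/4$. Adding the blocks of $I_1\subset J_1$ one at a time and using (\ref{lr1}), we see that $U_{I_0\cup I_1}=(\prod_{j\in I_1}v_j)U_{I_0}$ up to an error of negligible norm. To the same accuracy,
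\[
\sum_{I_1\subset J_1}(-1)^{|J_1\setminus I_1|}U_{I_0\cup I_1}=\Big(\prod_{j\in J_1}(v_j-1)\Big)U_{I_0}.
\]
By (\ref{mix}), the square of the seminorm of the right side differs negligibly from $\prod_j\nr{v_j-1}^2$. By (\ref{lr2}), $\nr{v_j-1}\le C\eta$. Summing over $I_0$ gives
\[
\nr{w(J)}\le2^{|J|}(C\eta)^{|J|/2^D}+\theta^{m+1}t .
\]
We choose $\eta$ so that $2(C\eta)^{1/2^D}\le\theta/2$, and the first bound in (\ref{wt}) follows. The argument applies equally to the reversed schedule $-\epsilon_x(2t-s)$, which gives the second.

Next put $z_J=\av{U_J}$, so that $z_\emptyset=1$. We show by induction on $|J|$ that
\begin{equation}\label{ratio}
\big|z_J/z_{J\setminus\{j\}}-1\big|\le C\theta\le1/2\qquad(j\in J\subset\cA).
\end{equation}
Sort the sets $I\ni j$ in the second formula of (\ref{w}) by the component $\gamma$ of $j$. This gives
\[
U_J=U_{J\setminus\{j\}}+\sum_\gamma w(\gamma)\,U_{J\setminus\overline\gamma},
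\]
where $\gamma\subset J$ runs over the connected sets containing $j$. In each term the two factors have supports at distance at least $\ell-2R$. By (\ref{mix}), $z_J-z_{J\setminus\{j\}}$ therefore differs negligibly from $\sum_\gamma\av{w(\gamma)}z_{J\setminus\overline\gamma}$. The induction hypothesis gives $|z_{J\setminus\{j\}}|\ge2^{-m}$ and $|z_{J\setminus\overline\gamma}|\le2^{3^D|\gamma|}|z_{J\setminus\{j\}}|$. So the left side of (\ref{ratio}) is at most
\[
\sum_{k\ge1}\big(9^D2^{3^D}\theta\big)^k+2^m\theta^{m+1}\le C\theta
\]
for small $\theta$. This proves (\ref{ratio}) and the first part of (\ref{key}).

For the second part, sort the sets $I\subset\cA$ by their intersection $\gamma$ with the component of $Q$ in $I\cup\{Q\}$. In the same way we obtain
\begin{equation}\label{exp}
\frac{\av{H_QV_Q}}{\av{V_Q}}=\sum_\gamma\av{H_Qw(\gamma)}\,\frac{z_{\cA\setminus\overline{\gamma\cup\{Q\}}}}{z_\cA}+O(\theta t),
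\end{equation}
where $\gamma\subset\cA$ runs over the sets for which $\gamma\cup\{Q\}$ is connected. The empty set contributes $\av{H_Q}=0$. By (\ref{ratio}), the quotient is $O(C^{|\gamma|})$, and it is $1+O(\theta)$ when $|\gamma|=1$. Let $N_\gamma$ be the number of sites in $\gamma\cup\{Q\}$.

Suppose that the blocks of $\gamma$ lie in $B(x_Q,2L)$. Then $U_I=e^{-itH_I}$ for $I\subset\gamma$, and the spectral theorem and (\ref{mom2}) give
\begin{equation}\label{tay}
\nr{(U_I-1+itH_I)^*}\le\tfrac12t^2\nr{H_I^2}\le Ct^2N_\gamma .
\end{equation}
If $\gamma=\{j\}$, this case applies and $tN_\gamma^{1/2}\le2\theta$. The term in (\ref{exp}) is then
\[
-it\av{H_QH_j}+O(\theta tN_\gamma).
\]
If $|\gamma|\ge2$, the constant and linear terms cancel in $w(\gamma)$, so (\ref{tay}) gives $\nr{w(\gamma)^*}\le C2^{|\gamma|}t^2N_\gamma$. Taking the geometric mean with (\ref{wt}), we get
\begin{equation}\label{gm}
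\nr{w(\gamma)^*}\le C(2\theta)^{|\gamma|/2}\,tN_\gamma^{1/2}.
\end{equation}
If instead $\gamma$ leaves $B(x_Q,2L)$, then $|\gamma|\ge L/\ell$, which grows like a power of $L$. Hence $\theta^{|\gamma|/2}\le t_1\le t$, and (\ref{gm}) follows from (\ref{wt}) alone. Since $\nr{H_Q}\le CN_\gamma^{1/2}$, every term of (\ref{exp}) with $|\gamma|=k\ge2$ is at most $(C\theta)^{k/2}tN_\gamma$ in modulus.

Now sum over $Q$. A given block belongs to $\gamma\cup\{Q\}$ for at most $C^k$ pairs $(Q,\gamma)$ with $|\gamma|=k\ge1$. The sum of $N_\gamma$ over all pairs with $|\gamma|=k$ is thus at most $C^kn$, and all errors add up to $O(\theta tn)$. By (\ref{mix}), the sum of $\av{H_QH_j}$ over equal or adjacent blocks is $\sigma^2+O(ne^{-c\ell})$. This proves (\ref{key}). We fix $\theta$ so small that the error in (\ref{key}) is at most $c_0tn/2$.

\step{Step 4: Longer times.}
For $t_1\le t\le T$ put
\[
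W_Q=H_QV_Q/\av{V_Q},\qquad W=\sum_QW_Q,\qquad\omega=\av W .
\]
The operator $W_Q$ is supported in $B(x_Q,4L)$. Since $m=o(\log n)$, (\ref{key}) gives $\Vert W_Q\Vert\le n^{o(1)}$ and $|\omega|\ge c_0t_1n/2=n^{1-o(1)}$, uniformly in $t$. Consider the identity
\[
\omega^2\varphi(t)=\av{(W-\omega)^2e^{itH}}+2\omega\av{We^{itH}}-\av{W^2e^{itH}} .
\]
The first term is bounded by $\nr{(W-\omega)^2}\le n^{1+o(1)}$, by (\ref{mom}) with $k=4$. The second is at most $n^{-8+o(1)}$, by (\ref{del}) with $O=H_Q$.

The third is a sum over pairs $Q,Q'$. If $d(x_Q,x_{Q'})>8L$, then $W_{Q'}$ commutes with $V_Q$, and (\ref{del}) with $O=H_Q$, $O'=W_{Q'}$ bounds the term by $n^{-10+o(1)}$. There are at most $CnL^D$ other pairs, each contributing at most $n^{o(1)}$. Altogether,
\begin{equation}
|\varphi(t)|\le n^{-1+o(1)}\qquad(t_1\le t\le T).
\end{equation}
The Gaussian $e^{-\sigma^2t^2/2}$ obeys the same bound in this range. With Step 2, (\ref{ess}) gives $\Delta\le C/\sqrt n+4/(\sigma T)$. As $1/T\le C(\log n)^\kappa$, Theorem 1 is proved.\hfill$\square$

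\head{Proof of Theorem 2:}
We construct a probability measure on configurations $s\in\{\pm1\}^\Lambda$ and let $\rho$ be the corresponding diagonal state. For operators with disjoint supports, the left side of (\ref{mix}) involves only their diagonal elements. So it suffices to check (\ref{mix}) for functions of the spins. We first make the characteristic function of a block vanish at a small $t$. We then use this zero to hide an oscillation of frequency $t$ in the law of $S=\sum_xs_x$.

We need a geometric remark. Let a cube be tiled by cubes of side $r$, possibly with a remainder at the boundary, and let $X,Y$ be nonempty subsets with $d=d(X,Y)\ge10r$. Then
\begin{equation}\label{geo}
\text{at least $d/(4r)$ complete tiles are disjoint from $X\cup Y$.}
\end{equation}
Indeed, a lattice point midway between a closest pair has distance at least $\lfloor d/2\rfloor$ from $X\cup Y$. Hence $X\cup Y$ misses a subcube of side $\lfloor d/2\rfloor$, and this contains at least $\lfloor d/2\rfloor/r-2\ge d/(4r)$ tiles.

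Fix an integer $q\ge\max\{3,100/\xi\}$. Let $k$ be the largest integer with $q^2k^{D+1}\le\log n$, and set
\[
\ell=k^D,\qquad L=qk\ell\le\frac{\log n}q,\qquad m=(qk)^D\ge q\ell,\qquad t=2\ell^{-D/2}.
\]
Then $1/t\ge c(\log n)^\kappa$. Tile $\Lambda$ by $M\ge cn/L^D$ \emph{blocks} of side $L$, with a remainder at the boundary. Divide each block into $m$ \emph{cells} of side $\ell$.

\step{Step 1: A block with a zero.}
Let $\mu_0$ be the uniform measure on the configurations of one block. Let $S_j$ be the sum of the spins in cell $j$, and $S_B=\sum_jS_j$. Put $\alpha=(\cos t)^{\ell^D}$ and $\alpha_2=(\cos2t)^{\ell^D}$. For large $n$ we have $0<\alpha\le1/4$ and $0\le\alpha_2\le\alpha^2$. The function
\[
f=\prod_{j=1}^m\frac{e^{-itS_j}-\alpha}{1+\alpha}
\]
satisfies $|f|\le1$, and its average over the spins of any one cell is zero. Moreover,
\[
\mu_0\big(e^{itS_B}\,\mathrm{Re}f\big)=\frac12(1-\alpha)^m+\frac12\Big(\frac{\alpha_2-\alpha^2}{1+\alpha}\Big)^m\ge\frac14(1-\alpha)^m ,
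\]
while $\mu_0(e^{itS_B})=\alpha^m$. So there is an $\varepsilon$ with $0<\varepsilon\le4\cdot3^{-m}$ such that the probability measure $\mu=(1-\varepsilon\,\mathrm{Re}f)\mu_0$ satisfies
\begin{equation}\label{zero}
\mu(e^{itS_B})=0 .
\end{equation}
This measure is invariant under $s\mapsto-s$, and its marginal on the complement of any cell is uniform.

Let $P_1$ be the product of copies of $\mu$ on the blocks and of the uniform measure on the remaining spins. Write $E_1$ for its expectation. We claim that, for functions $A,B$ of the spins in disjoint sets $X,Y$ at distance $d$,
\begin{equation}\label{cov}
|\mathrm{Cov}_{P_1}(A,B)|\le\tfrac12\Vert A\Vert\,\Vert B\Vert\,e^{-d/\xi}.
\end{equation}
If $d\ge10\ell$, then by (\ref{geo}) every block that meets both sets has a cell that meets neither. Thus $A$ and $B$ are independent.

For $d<10\ell$ we use the maximal correlation, that is, the supremum of $|\mathrm{Cov}(A,B)|/(\mathrm{Var}A\,\mathrm{Var}B)^{1/2}$. Within one block, take $A,B$ with mean zero and variance one under $\mu_0$. Then $|\mathrm{Cov}_\mu(A,B)|\le\varepsilon+\varepsilon^2$, and both variances under $\mu$ are at least $1-\varepsilon$. So the maximal correlation is at most $3\varepsilon$. For independent pairs $(X_i,Y_i)$, the maximal correlation between $(X_i)_i$ and $(Y_i)_i$ is the largest of those of the pairs \cite{Wit}. The bound $3\varepsilon$ therefore holds for $P_1$ as well. Since $3\varepsilon\le12\cdot3^{-q\ell}\le\frac12e^{-10\ell/\xi}$, this proves (\ref{cov}).

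\step{Step 2: The hidden oscillation.}
Let $\lambda=n^{1/4}$, $G(u)=(\sin u/u)^2$ and $g(u)=G(u/\lambda)\cos tu$. Our measure is
\[
P=\frac{1+g(S)}{1+E_1g(S)}\,P_1 .
\]
The function $g$ is the Fourier transform of a probability measure on $\{\tau:\big||\tau|-t\big|\le2/\lambda\}$. On this set (\ref{zero}) gives $|\mu(e^{i\tau S_B})|\le2L^D/\lambda\le n^{-1/5}$. Hence
\begin{equation}\label{hide}
|E_1[Fg(S)]|\le n^{-r/5}\quad\text{if $|F|\le1$ and $F$ does not depend on the spins of $r$ blocks.}
\end{equation}
In particular $|E_1g(S)|\le n^{-M/5}$. Under $P_1$ any two spins are uncorrelated, since $m\ge3$. By symmetry and (\ref{hide}), $S$ has mean zero and variance $\sigma^2=n+o(1)$ under $P$.

Under $P_1$, the sum $S$ has variance $n$ and consists of independent centred terms bounded by $L^D$. By the classical Berry--Esseen theorem \cite[Ch.~XVI.5]{Fel}, its distribution function is within $CL^D/\sqrt n$ of the Gaussian one. Since $G$ and $G^2$ are integrable and of bounded variation, it follows that
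\begin{equation}\label{win}
cn^{-1/4}\le E_1G(S/\lambda)^2\le E_1G(S/\lambda)\le Cn^{-1/4}.
\end{equation}

We now verify (\ref{mix}). Let $\delta$ be the supremum of $|E_1[Fg(S)]|$ over functions $F$ of the spins in $X\cup Y$ with $|F|\le1$. The covariances of $A$ and $B$ under $P$ and $P_1$ differ by at most $C\delta\Vert A\Vert\,\Vert B\Vert$. If $d<10L$, then (\ref{win}) gives
\[
\delta\le Cn^{-1/4}\le Ce^{-25L/\xi}.
\]
If $d\ge10L$, then (\ref{geo}) and (\ref{hide}) give
\[
\delta\le n^{-d/(20L)}\le e^{-5d/\xi}.
\]
In both cases $\delta\le Ce^{-15L/\xi}e^{-d/\xi}$. Together with (\ref{cov}), this gives (\ref{mix}) with $K=1$, $p=0$ for large $n$.

\step{Step 3: Detecting the oscillation.}
We have $2g(u)^2=G(u/\lambda)^2+G(u/\lambda)^2\cos2tu$. The last term is the Fourier transform of a probability measure on $\{\tau:\big||\tau|-2t\big|\le4/\lambda\}$. On this set $|\mu(e^{i\tau S_B})|\le|\cos\tau|^{L^D}+\varepsilon\le1/2$, so the term has $P_1$-expectation at most $2^{-M}$ in modulus. By (\ref{win}),
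\[
E_Pg(S)=\frac{E_1g(S)+E_1g(S)^2}{1+E_1g(S)}\ge cn^{-1/4}.
\]
For a centred Gaussian variable $Z$ of variance $\sigma^2$, on the other hand, $|Eg(Z)|\le e^{-\sigma^2t^2/8}$. Integration by parts gives
\[
cn^{-1/4}\le|E_Pg(S)-Eg(Z)|\le\Delta\int|g'(u)|\,du\le C\Delta\,t\lambda .
\]
Thus $\Delta\ge c/(t\sqrt n)$, which proves Theorem 2.\hfill$\square$

\head{Proof of Theorem 3:}
The cluster expansion \cite{WA} bounds the cumulants of $H$ by multiples of $n$. We replace $n$ by $\sigma^2$, using a vector version of Hoeffding's orthogonal decomposition \cite{Hoe}. After purifying each site, we may assume that the state is $|a\rangle=\bigotimes_x|a_x\rangle$. As before, $\av{h_x}=0$ and $\Vert h_x\Vert\le2$.

For $X\subset\Lambda$, let $\psi_X$ be the component of $H|a\rangle$ in which the sites $x\in X$ are orthogonal to $|a_x\rangle$ and the other sites are in the state $|a_x\rangle$. Then
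\[
H|a\rangle=\sum_X\psi_X,\qquad\sigma^2=\sum_X\Vert\psi_X\Vert^2 .
\]
Only nonempty sets contained in some $B(x,R)$ contribute, and we restrict all sums to them. We can write $\psi_X=A_X|a\rangle$, with $A_X$ supported in $X$ and $\Vert A_X\Vert=\Vert\psi_X\Vert$.

For complex $\zeta$ let $\phi(\zeta)=\av{e^{\zeta H}}$. Define $w(J)$ by (\ref{w}), now for sets of sites and with $U_J=e^{\zeta H_J}$. Call two sites adjacent if their distance is at most $2R$. The operator $w(J)$ consists of those terms of the exponential series of $U_J$ which contain every $h_x$, $x\in J$. So
\[
\Vert w(J)\Vert\le(e^{2|\zeta|}-1)^{|J|}\le\theta^{|J|}
\]
for $|\zeta|\le\zeta_0$, where $\zeta_0$ depends only on $\theta$. Expectations of operators with disjoint supports now factorise exactly. For small $\theta=\theta(D,R)$, the induction leading to (\ref{ratio}) therefore has no error term and applies to all $J\subset\Lambda$. In particular $\phi(\zeta)\ne0$ for $|\zeta|\le\zeta_0$.

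Let $A,A'$ each be supported in a ball of radius $R$, and let $N$ be the set of sites within distance $R$ of these balls. Sort the sets $I\subset\Lambda$ by the union $\gamma$ of their components that meet $N$. This gives
\[
\av{Ae^{\zeta H}A'}=\sum_\gamma\av{Aw(\gamma)A'}\,z_{\Lambda\setminus(N\cup\overline\gamma)} .
\]
Since $|N|\le C$, we conclude from (\ref{ratio}) that
\begin{equation}\label{ins}
|\av{Ae^{\zeta H}A'}|\le\Vert A\Vert\,\Vert A'\Vert\,|\phi(\zeta)|\sum_\gamma\theta^{|\gamma|}2^{|N|+|\overline\gamma|}\le C\Vert A\Vert\,\Vert A'\Vert\,|\phi(\zeta)| .
\end{equation}

Now $(\log\phi)''=\sum_{X,Y}F_{XY}$, where
\[
F_{XY}(\zeta)=\frac{\av{A_X^*e^{\zeta H}A_Y}}{\phi(\zeta)}-\frac{\av{A_X^*e^{\zeta H}}\av{e^{\zeta H}A_Y}}{\phi(\zeta)^2}.
\]
By (\ref{ins}), $|F_{XY}|\le C\Vert\psi_X\Vert\,\Vert\psi_Y\Vert$ for $|\zeta|\le\zeta_0$.

Moreover, $F_{XY}$ vanishes at $\zeta=0$ to order at least $d(X,Y)/2R$. To see this, replace $\zeta H$ by $\sum_x\zeta_xh_x$. If fewer than $d(X,Y)/2R$ of the variables are nonzero, their balls $B(x,R)$ cannot link $X$ to $Y$. All expectations then factorise and $F_{XY}=0$. So every monomial in the Taylor series contains at least that many variables.

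The Schwarz lemma now gives, for $|\zeta|\le\zeta_0/e$,
\begin{equation}\label{cum}
|(\log\phi)''(\zeta)|\le C\sum_{X,Y}\Vert\psi_X\Vert\,\Vert\psi_Y\Vert\,e^{-d(X,Y)/2R}\le C\sigma^2,
\end{equation}
because $\sum_Ye^{-d(X,Y)/2R}\le C$. Since $(\log\phi)''(0)=\sigma^2$, a second use of the lemma gives $|\log\varphi(t)+\sigma^2t^2/2|\le C\sigma^2|t|^3$ for $|t|\le\zeta_0/e$. For a small constant $T$ and $0\le t\le T$ it follows that
\[
\big|\varphi(t)-e^{-\sigma^2t^2/2}\big|\le C\sigma^2t^3e^{-\sigma^2t^2/4}.
\]
Inserting this in (\ref{ess}) proves $\Delta\le C/\sigma$.\hfill$\square$

\head{Discussion and Generalisations:}
The exponent $\kappa$ comes from the same three relations in Theorems 1 and 2. Correlations of size $n^{-1/2}$ reach over a distance $L\sim\log n$. The phase at time $t$ fluctuates by an amount of order one in a cube of side $\ell\sim t^{-2/D}$. Finally, correlations of size $e^{-\ell}$ can cancel the characteristic function of $(L/\ell)^D$ such cubes once $(L/\ell)^D\sim\ell$. Eliminating $\ell$ and $L$ gives $1/t\sim(\log n)^\kappa$.

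Theorem 1 allows any polynomial prefactor in (\ref{mix}), while the state of Theorem 2 needs none. The optimal rate is therefore the same for all $p$. As that state is classical, noncommutativity does not worsen the rate either. Theorem 3 is optimal as well: for $H$ a sum of $k\le n$ matrices $s_x^z$ and spins polarised along the first axis, $\sigma=\sqrt k$ and the distribution has an atom of order $1/\sigma$.

Periodic boundary conditions are covered by folding each coordinate of the torus onto an interval. This merges at most $2^D$ sites and does not increase distances. We do not treat the general metric spaces or the algebraically decaying correlations which are also considered in \cite{CBGAS}.

The state of Theorem 2 depends on $n$ and is not translation invariant. It does not settle the classical question for a fixed stationary sequence, nor does it exclude the rate $n^{-1/2}$ for narrower classes such as gapped ground states. For $D\ge2$, however, symmetry alone does not remove the logarithm. In the proof, take $\mu=\mu_0$, $L=\lfloor(\log n)/q\rfloor$ and $t^2=L^{-D}\log n$. Then $|\mu(e^{itS_B})|\le n^{-1/2}$, which can replace (\ref{zero}). Steps 2 and 3 give a permutation invariant state with $\Delta\ge c(\log n)^{(D-1)/2}/\sqrt n$.

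\head{Examples:}
Unique ground states of uniformly gapped Hamiltonians of finite range satisfy (\ref{mix}) \cite{HK,NS}. Theorem 1 applies to every observable of the form considered here that has extensive variance in such a state, for instance the energy after a quench.

For Theorem 3, take the Heisenberg chain $H=\sum_{x=1}^{n-1}\Pi_{x,x+1}$, where $\Pi$ exchanges two spins, in the spiral state
\[
|a_x\rangle=\cos(x\vartheta)\,|\!\uparrow\rangle+\sin(x\vartheta)\,|\!\downarrow\rangle .
\]
Each bond gives $\Vert\psi_{\{x,x+1\}}\Vert=\sin^2\vartheta$, and the one-site components cancel except at the two ends. Hence
\[
\sigma^2=(n-1)\sin^4\vartheta+2\sin^2\vartheta\cos^2\vartheta .
\]
If $\vartheta\to0$, the variance is not extensive and the theorems of \cite{HMH,CBGAS} do not apply. Theorem 3 gives a Gaussian limit as soon as $n\vartheta^4\to\infty$.

\head{Applications:}
We note two consequences.

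\textbf{a:} No energy level carries a probability larger than $2\Delta$. For a pure state of a finite-dimensional system, the time average of the fidelity $|\av{e^{-iHt}}|^2$ is the sum of the squares of these probabilities, so it is at most $2\Delta$. This is how Berry--Esseen bounds enter the equilibration estimates of \cite{FBC}. Theorems 1 and 3 give the bounds $C(\log n)^\kappa/\sqrt n$ and $C/\sigma$ for this average.

\textbf{b:} For product states, (\ref{cum}) gives $\log\av{e^{\zeta(H-\overline E)}}\le C\sigma^2\zeta^2$ for real $|\zeta|\le\zeta_0/e$. Markov's inequality then yields a Bernstein bound with the true variance,
\[
\mathbb P\big(|H-\overline E|\ge u\big)\le2\exp\Big(-\frac{c\,u^2}{\sigma^2+u}\Big)\qquad(u>0).
\]

\medskip
To summarise, for states with exponentially decaying correlations and extensive variance, the optimal rate of Gaussian approximation is $(\log n)^{D^2/(2D+2)}/\sqrt n$. For product states it is $1/\sigma$, so the Gaussian limit holds whenever the variance diverges.

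\begin{thebibliography}{99}

\bibitem{HMH} Hartmann, M., Mahler, G. and Hess, O.: 2004, `Gaussian quantum fluctuations in interacting many particle systems', {\it Lett. Math. Phys.} {\bf 68}, 103.

\bibitem{GV} Goderis, D. and Vets, P.: 1989, {\it Comm. Math. Phys.} {\bf 122}, 249.

\bibitem{CBGAS} Cramer, M., Brand\~ao, F.G.S.L., Gu\c{t}\u{a}, M., Alhambra, \'A.M. and Scandi, M.: 2026, `A Berry--Esseen bound for quantum lattice systems', arXiv:2605.03829.

\bibitem{BC} Brand\~ao, F.G.S.L. and Cramer, M.: 2015, `Equivalence of statistical mechanical ensembles for non-critical quantum systems', arXiv:1502.03263.

\bibitem{WA} Wild, D.S. and Alhambra, \'A.M.: 2023, {\it PRX Quantum} {\bf 4}, 020340.

\bibitem{RCA} Rai, K.S., Cirac, J.I. and Alhambra, \'A.M.: 2023, `Matrix product state approximations to quantum states of low energy variance', arXiv:2307.05200.

\bibitem{Tik} Tikhomirov, A.N.: 1980, {\it Theory Probab. Appl.} {\bf 25}, 790.

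\bibitem{Rio} Rio, E.: 1996, {\it Probab. Theory Related Fields} {\bf 104}, 255.

\bibitem{LS} Lahiri, S.N. and Sun, S.: 2009, `A Berry--Esseen theorem for sample quantiles under weak dependence', arXiv:0902.4796.

\bibitem{LR} Lieb, E.H. and Robinson, D.W.: 1972, {\it Comm. Math. Phys.} {\bf 28}, 251.

\bibitem{Dob} Dobrushin, R.L.: 1996, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 177}, 59.

\bibitem{Fel} Feller, W.: 1971, `An Introduction to Probability Theory and Its Applications', Vol.~II, Wiley, New York, 2nd ed.

\bibitem{Wit} Witsenhausen, H.S.: 1975, `On sequences of pairs of dependent random variables', {\it SIAM J. Appl. Math.} {\bf 28}, 100.

\bibitem{Hoe} Hoeffding, W.: 1948, {\it Ann. Math. Statist.} {\bf 19}, 293.

\bibitem{HK} Hastings, M.B. and Koma, T.: 2006, {\it Comm. Math. Phys.} {\bf 265}, 781.

\bibitem{NS} Nachtergaele, B. and Sims, R.: 2006, {\it Comm. Math. Phys.} {\bf 265}, 119.

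\bibitem{FBC} Farrelly, T., Brand\~ao, F.G.S.L. and Cramer, M.: 2016, `Thermalization and return to equilibrium on finite quantum lattice systems', arXiv:1610.01337.

\end{thebibliography}
\end{document}
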